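\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\begin{document}
\title{Heralded Parallel Quantum Amplitude Estimation:\\
The Heisenberg Limit in Two Rounds of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum Amplitude Estimation (QAE) finds a success probability $p$ to error $\eps$ with $O(1/\eps)$ oracle queries, but its standard and windowed forms make these queries one after another. The best previous parallel method uses $O(\log(1/\eps))$ rounds and $O(\eps^{-1}\log(1/\eps))$ queries. We introduce Heralded Parallel Quantum Amplitude Estimation (HPQAE), which uses two rounds and $O(1/\eps)$ queries. One round requires $\Omega(1/\eps^2)$ queries. The key ingredient is a short circuit that applies an exact phase gate to a control qubit for every measurement outcome, without preparing an eigenstate of the Grover operator. For $D\ge2$ rounds of $P$ parallel queries, we prove that the optimal worst-case root-mean-square error is $(1+o(1))\,\pi/(2(D-1)P)$ as $P\to\infty$, uniformly in $D$. We also show that, for all $P\ge1$ and $D\ge2$, the optimal error near a given $p$ at constant confidence has order $\sqrt{p(1-p)}/(PD)+1/(PD^2)$.
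\end{abstract}

\section{Introduction}

Quantum amplitude estimation (QAE) \cite{bhmt} gives quadratic speedups for counting, Monte Carlo integration and the measurement of observables \cite{montanaro,knill}. Given a state-preparation unitary $\A$ and its inverse, the task is to estimate the probability $p$ that the prepared state is ``good''. The algorithm of Brassard et al.\ reaches error $\eps$ with $O(1/\eps)$ queries, which is the Heisenberg limit. It makes these queries consecutively on one register, so its circuits are deep.

Many methods reduce this burden. Some remove phase estimation \cite{suzuki,grinko}. The Adaptive Windowed QAE (AWQAE) of Shukla and Vedula \cite{awqae} divides the $n$ phase bits among independent blocks with few counting qubits. Its last block, of $m\ge2$ bits, still applies at least $2^n-2^{n-m}\ge\frac34 2^n$ consecutive Grover steps, so the depth remains of order $1/\eps$. Other methods limit every circuit to $D\le1/\eps$ queries \cite{giurgica}. The optimal total is then $\Theta(1/(D\eps^2))$ \cite{erle,agk}, and the speedup disappears at constant $D$.

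Entangling several registers avoids this loss. The closest earlier work, and the strongest we know, is that of Oshio, Wada and Yamamoto \cite{oshio}. With $P$ registers they obtain depth $O(1/(\eps P)+\log P)$ and $O(1/\eps+P\log P)$ queries. They also prove a depth lower bound $\Omega(1/(\eps P))$, correcting a claim in Ref.~\cite{burchard}. A logarithmic gap remains, and they note that their cost lacks the factor $\sqrt{p(1-p)}$ of standard QAE. The logarithm also appears in a recent application of their method to ground-state energies \cite{kimura}.

We propose Heralded Parallel Quantum Amplitude Estimation (HPQAE), which removes the logarithm, restores that factor and attains the optimal leading constant. For $D$ rounds of $P$ parallel queries, the results are as follows.
\begin{enumerate}
\item For all $P\ge1$ and $D\ge2$, independent non-adaptive blocks with one counting qubit each achieve root-mean-square error (RMSE) $O(1/(PD))$ (Theorem~\ref{thm:modular}). The case $P=1$ is the regime of AWQAE. The case $D=2$ reaches the Heisenberg limit with one round of $\A$ and one round of $\A^\dagger$.
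\item The least worst-case RMSE of any algorithm is, uniformly in $D\ge2$,
\begin{equation}\label{eq:main}
\eps^*(P,D)=\bigl(1+O(P^{-1/20})\bigr)\,\frac{\pi}{2(D-1)P}\qquad(P\to\infty),
\end{equation}
whereas $\eps^*(P,1)=\Theta(P^{-1/2})$ (Theorems~\ref{thm:sharp} and~\ref{thm:lower}).
\item For all $P\ge1$ and $D\ge2$, the optimal error near $p$ at constant confidence has order
\begin{equation}\label{eq:local}
\mathcal E(p)=\frac{\sqrt{p(1-p)}}{PD}+\frac1{PD^2}
\end{equation}
(Theorems~\ref{thm:local} and~\ref{thm:locallower}).
\end{enumerate}

The obstacle to parallelization is that $\A\ket0$ is a superposition of two Grover eigenstates with opposite eigenphases, so the phases from different registers do not add. AWQAE selects one eigenphase with an ancilla. Ref.~\cite{oshio} makes the two eigenphases approximately equal by quantum signal processing, and the approximation causes the logarithm. We instead make the two branches of a control qubit carry complex-conjugate target states. A measurement of the target then reveals nothing about the branch, and acts on the control as an exact phase gate. This circuit is the key technical contribution. A second observation, that the first round contributes nothing at leading order, explains the factor $D-1$ in Eq.~\eqref{eq:main}.

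The other ingredients are known. The entangled layout comes from quantum metrology \cite{glm} and Ref.~\cite{oshio}, and heralded gates are familiar from repeat-until-success circuits \cite{rus}. We use the repetition schedule of robust phase estimation \cite{higgins,kimmel} and random Grover depths \cite{lulin,erle}. We also use the sine state \cite{buzek}, which gives sequential QAE an RMSE of about $\pi/(2N_q)$ with $N_q$ queries \cite{koizumi}. The lower bounds adapt the hybrid argument \cite{bbbv,zalka} and the bandwidth argument of G\'orecki et al.\ \cite{gorecki}.

\section{Standard Quantum Amplitude Estimation (QAE) Algorithm}

The unitary $\A$ acts on a target register that contains a flag qubit, and
\[
\A\ket0=\cos\tfrac\theta2\ket{\psi_0}+\sin\tfrac\theta2\ket{\psi_1},
\qquad p=\sin^2\tfrac\theta2,\quad\theta\in[0,\pi].
\]
The states $\ket{\psi_y}$ are unknown, except that the flag equals $y$ in $\ket{\psi_y}$. If the good state is specified by a controlled reflection, as in Ref.~\cite{awqae}, one call to that reflection writes the flag. Let $Z$ be the Pauli operator on the flag and let $R=2\ket0\bra0-I$. The Grover operator is $\mathcal Q=\A R\A^\dagger Z$.

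Standard QAE applies phase estimation to $\mathcal Q$. With a Fourier transform of size $T$, it makes fewer than $2T$ queries and returns $\hat\theta\in[0,\pi]$ with
\begin{equation}\label{eq:bhmt}
\Pr\bigl[\,|\hat\theta-\theta|\le22\pi/T\,\bigr]\ge0.95
\end{equation}
\cite[Theorem 11 with $k=11$]{bhmt}. On this event the error in $p$ is $O(\sqrt{p(1-p)}/T+1/T^2)$.

We split $\mathcal Q$ into \emph{half-steps}. The $\ell$-th half-step is $\A R$ for odd $\ell$ and $\A^\dagger Z$ for even $\ell$. For $0<\theta<\pi$, put $\ket\perp=\A^\dagger(\sin\frac\theta2\ket{\psi_0}-\cos\frac\theta2\ket{\psi_1})$. Use the orthonormal basis $(\ket0,\ket\perp)$ after an even number of half-steps, and $(\ket{\psi_0},\ket{\psi_1})$ after an odd number. In these bases,
\[
\A,\ \A^\dagger\ \text{have matrix}\
\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\ \sin\frac\theta2&-\cos\frac\theta2\end{pmatrix},
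\qquad
R,\ Z\ \text{have matrix}\ \begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Thus each half-step maps $v(\alpha)=(\cos\alpha,\sin\alpha)$ to $v(\alpha+\theta/2)$.

Both bases can be measured. After an odd number of half-steps we measure the flag. After an even number we test whether the register is nonzero, as in Ref.~\cite{uno}. We call the result $y\in\{0,1\}$ the \emph{readout bit}. After $m$ half-steps from $\ket0$ it equals $1$ with probability $\sin^2(m\theta/2)$, and this also holds for $\theta\in\{0,\pi\}$.

A \emph{$(P,D)$-algorithm} has $P$ target registers, an arbitrary workspace and $D$ rounds. In each round, every target register undergoes $\A$, $\A^\dagger$ or the identity, possibly under the control of the workspace. Any operations independent of $\A$ are allowed before, between and after the rounds. The algorithm may depend on the size of the target register. We define $\eps^*(P,D)$ as the infimum over algorithms of $\sup_\A(\E|\tilde p-p|^2)^{1/2}$, where $\tilde p$ is the output and $\A$ ranges over oracles of all sizes. All implied constants below are absolute.

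\section{Heralded Parallel Quantum Amplitude Estimation (HPQAE)}

\subsection{The HPQAE Framework}

We first move the probability away from $0$ and $1$. For $0<\eta<1/2$, prepare a three-valued ancilla with probabilities $1-2\eta,\eta,\eta$. Set a new flag to the old flag, to $0$, or to $1$, respectively. The resulting unitary $\A_\eta$ costs one query and has success probability
\[
q=\eta+(1-2\eta)p\in[\eta,1-\eta].
\]
In this subsection the half-steps refer to $\A_\eta$, and $q=\sin^2(\theta/2)$.

A \emph{probe of depth $d\ge2$} acts on a control qubit and a target register initialized to $\ket0$. It applies the first half-step, then the two-qubit gate $\exp(\frac{i\pi}4Z_c\otimes Z)$ on the control and the flag, then half-steps $2,\dots,d$. It ends by measuring the readout bit. It makes $d$ queries, none of them controlled. Define the unit vector
\begin{equation}\label{eq:a}
a(\theta)=\frac1{\sqrt2}\Bigl[v\bigl(\tfrac{d\theta}2\bigr)+i\,v\bigl(\tfrac{(d-2)\theta}2\bigr)\Bigr],
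\qquad\chi_y(\theta)=\arg a_y(\theta).
\end{equation}
The two angles differ by $\theta\in(0,\pi)$, so neither component vanishes.

\begin{lem}[Heralded Phase Gate]\label{lem:probe}
For any state of the control qubit, possibly entangled with other systems, the probe returns $y$ with probability $|a_y(\theta)|^2$ and applies exactly $\exp(i\chi_y(\theta)Z_c)$ to the control.
\end{lem}

\begin{proof}
On the branch $Z_c=\pm1$, the two-qubit gate acts as $(I\pm iZ)/\sqrt2$. It maps $v(\theta/2)$ to $[v(\theta/2)\pm iv(-\theta/2)]/\sqrt2$. The remaining half-steps add $(d-1)\theta/2$ to both angles. The target state is therefore $a(\theta)$ on one branch and $\overline{a(\theta)}$ on the other. Outcome $y$ applies $\operatorname{diag}(a_y,\overline{a_y})=|a_y|\exp(i\chi_yZ_c)$ to the control.
\end{proof}

For example, $d=2$ gives $a=(1-2q+i,\ \sin\theta)/\sqrt2$. With probability at least $1/2$ the register returns to $\ket0$, and the control acquires the relative phase $2\arg(1-2q+i)$. Otherwise the control is unchanged. Neither outcome destroys coherence, so any number of probes can share one control.

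The next lemma describes the phase that remains after subtracting its value at a reference probability $\hat q=\sin^2(\hat\theta/2)$.

\begin{lem}[Linear Response]\label{lem:signal}
Let $0<\eta\le1/4$ and $q,\hat q\in[\eta,1-\eta]$. Put $\xi=(d-1)(q-\hat q)$ and
\[
b_y=a_y(\theta)e^{-i\chi_y(\hat\theta)},\qquad r_y=|a_y(\hat\theta)|,\qquad
\kappa=\sum_yr_yb_y,\qquad z=\sum_yb_y^2 .
\]
Then $|\kappa|,|z|\le1$, $\ |\kappa-e^{i\xi}|\le\xi^2/\eta$, and $|z-e^{2i\xi}|\le2\xi^2/\eta$.
\end{lem}

\begin{proof}
Both $b$ and $r$ are unit vectors, so $|\kappa|,|z|\le1$. Write $g=d-1$, $\Delta=\theta-\hat\theta$, $\bar\theta=(\theta+\hat\theta)/2$ and $u=g\Delta/2$. We have $\kappa=\langle a(\hat\theta),a(\theta)\rangle$ and $\langle v(\alpha),v(\beta)\rangle=\cos(\alpha-\beta)$. Hence
\begin{align*}
\kappa&=\tfrac12\Bigl[\cos\tfrac{d\Delta}2+\cos\tfrac{(d-2)\Delta}2\Bigr]
+\tfrac i2\bigl[\cos(\bar\theta-u)-\cos(\bar\theta+u)\bigr]\\
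&=\cos(u/g)\cos u+i\sin\bar\theta\,\sin u .
\end{align*}
Also $q-\hat q=\sin\bar\theta\sin(\Delta/2)$, so $\xi=g\sin\bar\theta\sin(u/g)$ and $|\xi|\le|u|$.

Both $\operatorname{Re}\kappa$ and $\cos\xi$ lie in $[1-u^2,1]$. Both $\sin u$ and $g\sin(u/g)$ lie between $u$ and $u-u^3/6$, so
\[
|\operatorname{Im}\kappa-\sin\xi|\le|\operatorname{Im}\kappa-\xi|+|\xi-\sin\xi|\le|u|^3/3 .
\]
Thus $|\kappa-e^{i\xi}|\le2u^2$ for $|u|\le1$. The same bound is trivial for $|u|>1$.

Write $b=\kappa r+w$ with $w\perp r$. Since $r$ is real, $z=\kappa^2+\sum_yw_y^2$. Therefore $|z-\kappa^2|\le1-|\kappa|^2\le2(1-\operatorname{Re}\kappa)\le2u^2$, and so $|z-e^{2i\xi}|\le6u^2$.

Finally, $dq/d\theta=\sqrt{q(1-q)}$ gives $|q-\hat q|\ge\sqrt{\eta(1-\eta)}\,|\Delta|$. Hence $u^2\le\xi^2/(3\eta)$, which proves both bounds.
\end{proof}

A \emph{block of width $K$ and depth $d$} prepares one counting qubit in $\ket+$ and uses it as the control of $K$ simultaneous probes. It then measures the counting qubit in the $X$ or $Y$ basis, chosen by a fair coin, and obtains $s=\pm1$. The block records the basis, $s$, and the readout bits $y_1,\dots,y_K$.

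\subsubsection{HPQAE Ambiguity Resolution}

The phase of a wide block winds many times as $q$ varies. We resolve this ambiguity classically, after all blocks have finished. Let $\Phi=\sum_i\chi_{y_i}(\theta)$, and for a reference $\hat q$ let $\hat\Phi=\sum_i\chi_{y_i}(\hat\theta)$. The \emph{score} of a record at $\hat q$ is
\[
S(\hat q)=\begin{cases}-s\sin2\hat\Phi&\text{if $X$ was measured},\\ -s\cos2\hat\Phi&\text{if $Y$ was measured}.\end{cases}
\]
By Lemma~\ref{lem:probe}, the readout bits are independent. Given these bits, the counting qubit is in the state $(e^{i\Phi}\ket0+e^{-i\Phi}\ket1)/\sqrt2$, with $\langle X\rangle=\cos2\Phi$ and $\langle Y\rangle=-\sin2\Phi$. Consequently
\begin{equation}\label{eq:score}
\E\,S(\hat q)=\tfrac12\,\E\sin(2\Phi-2\hat\Phi)=\tfrac12\operatorname{Im}z^K .
\end{equation}
Near $\hat q$, this mean has the sign of $q-\hat q$. Blocks of increasing size can therefore shrink an interval around $q$.

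\subsection{HPQAE Algorithms}

Algorithm~\ref{alg:modular} is the basic procedure. Algorithm~\ref{alg:sharp} refines it to attain the optimal constant, and Algorithm~\ref{alg:local} to attain the optimal dependence on $p$.

\begin{algorithm}[H]
\caption{Modular HPQAE}\label{alg:modular}
\Input{$\A$, $P\ge1$, $D\ge2$.}
\Output{Estimate $\tilde p$.}
Set $\nu=4\cdot144^2$ and $\lambda_j=(3/2)^j$. Let $J\ge0$ be the largest integer with $24\nu\lambda_J\le PD$, or $J=0$ if there is none\;
\For{$j=0$ \KwTo $J-1$}{
 $g_j\gets\min(D-1,\lfloor\lambda_j\rfloor)$ and $K_j\gets\lfloor\lambda_j/g_j\rfloor$\;
 Run $\nu(J-j)$ independent blocks of width $K_j$ and depth $g_j+1$ on $\A_{3/8}$ (level $j$)\;
}
$c_0\gets1/2$\;
\For{$j=0$ \KwTo $J-1$}{
 Sum the scores $S(c_j)$ over the records of level $j$\;
 Set $c_{j+1}=c_j+1/(24\lambda_j)$ if the sum is nonnegative, and $c_{j+1}=c_j-1/(24\lambda_j)$ otherwise\;
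}
\Return $\tilde p=4c_J-3/2$\;
\end{algorithm}

\begin{algorithm}[H]
\caption{HPQAE with a Sine-State Counting Register}\label{alg:sharp}
\Input{$\A$, sufficiently large $P$, $D\ge2$.}
\Output{Estimate $\tilde p$.}
Set $P'=\lceil P^{19/20}\rceil$, $K=P-P'$, $\eta=\frac14P^{-1/20}$ and $\omega=P^{-7/8}$\;
Prepare $K$ control qubits in $\sum_{n=0}^K\sigma_n\ket{0^n1^{K-n}}$, where $\sigma_n=\sqrt{\frac2{K+2}}\sin\frac{\pi(n+1)}{K+2}$\;
Run one depth-$D$ probe of $\A_\eta$ from each control qubit, obtaining $y_1,\dots,y_K$\;
During the same rounds, run Algorithm~\ref{alg:modular} on the other $P'$ registers. From its output $\hat p$, compute $\hat q=\eta+(1-2\eta)\hat p=\sin^2(\hat\theta/2)$\;
Apply $\exp(-i\chi_{y_k}(\hat\theta)Z_c)$ to control qubit $k$, for every $k$\;
Relabel $\ket{0^n1^{K-n}}$ as $\ket n$. Measure in the basis $(K+2)^{-1/2}\sum_{n=0}^{K+1}e^{in\hat\varphi}\ket n$, where $\hat\varphi\in\frac{2\pi}{K+2}\mathbb Z\cap(-\pi,\pi]$\;
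Clip $\hat\varphi$ to $[-\omega,\omega]$ to obtain $\tilde\varphi$, and set $\tilde q=\hat q+\tilde\varphi/(2(D-1))$\;
\Return $\tilde p=(\tilde q-\eta)/(1-2\eta)$\;
\end{algorithm}

For the third algorithm, let $\A^{[m]}$ apply $m$ half-steps of $\A$ and write the readout bit to a fresh flag. It costs $m$ queries and has success probability $p_m(\theta)=\sin^2(m\theta/2)$, where again $p=\sin^2(\theta/2)$. Given $M$ and $\hat\theta$, call $m\in\{1,\dots,M\}$ \emph{usable} if $m>M/16$ and one of the following holds:
\begin{equation}\label{eq:usable}
\text{(i) }\sin\hat\theta\ge2/M\text{ and }|\sin m\hat\theta|\ge1/3;
\qquad\text{(ii) }\sin\hat\theta<2/M\text{ and }m\le M/4 .
\end{equation}

\begin{algorithm}[H]
\caption{HPQAE with Amplitude Amplification}\label{alg:local}
\Input{$\A$, $P\ge1$, $D\ge2$.}
\Output{Estimate $\tilde p$.}
If $D<16\cdot830$, return the output of Algorithm~\ref{alg:modular}\;
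If $P\le32$, return the output of standard QAE with $T=\lfloor D/2\rfloor$\;
Let $M$ be the largest multiple of $16$ with $830M\le D$, and let $K=\lfloor(P-1)/32\rfloor$\;
Draw $m_1,\dots,m_{32}$ independently and uniformly from $\{1,\dots,M\}$\;
On one register, run standard QAE with $T=415M$ to obtain $\hat\theta$\;
Simultaneously, for each $k$, run Algorithm~\ref{alg:modular} with parameters $(K,2)$ on $\A^{[m_k]}$ to obtain $x_k$\;
Choose the first $k$ for which $m_k$ is usable. If there is none, return $1/2$\;
Find $\tilde\theta$ in $\mathcal I=[\hat\theta-\frac1{6M},\hat\theta+\frac1{6M}]\cap[0,\pi]$ that minimizes $|p_{m_k}(\tilde\theta)-x_k|$\;
\Return $\tilde p=\sin^2(\tilde\theta/2)$\;
\end{algorithm}

\begin{remark}[Independent Blocks]
In Algorithms~\ref{alg:modular} and~\ref{alg:local}, every circuit is fixed before any outcome is seen. Algorithm~\ref{alg:sharp} uses classical feedback once, after its last query.
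\end{remark}

\begin{remark}[Higher Confidence]
The median of $O(\log(1/\delta))$ copies, run side by side, has failure probability at most $\delta$. Thus two rounds and $O(\eps^{-1}\log(1/\delta))$ queries give error $\eps$ with probability $1-\delta$.
\end{remark}

\subsection{Computational Complexity}

\subsubsection{Quantum Complexity}\label{sec:cost}

\textbf{Queries and Rounds:} In Algorithm~\ref{alg:modular}, $\lambda_j/2<K_jg_j\le\lambda_j$. A block of level $j$ therefore makes at most $2\lambda_j$ queries. If $J=0$ there are no queries. Otherwise their number is at most
\[
2\nu\sum_{j<J}(J-j)\lambda_j\le2\nu\lambda_J\sum_{k\ge1}k(2/3)^k=12\nu\lambda_J\le PD/2 .
\]
A block with $K_j>1$ has depth exactly $D$ and fills its registers. Place each block with $K_j=1$ on the first register that has enough free rounds, resetting the register between blocks. Then all but at most one of the used registers are more than half full. Using more than $P$ registers would require more than $PD/2$ queries. Hence Algorithm~\ref{alg:modular}, including all repetitions, is a $(P,D)$-algorithm.

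The same follows for Algorithm~\ref{alg:sharp}. Algorithm~\ref{alg:local} uses $1+32K\le P$ registers and at most $830M\le D$ rounds.

\textbf{Qubit Resources and Circuit Depth:} A block of width $K$ uses $K$ target registers, $O(K)$ ancillas and one counting qubit. A CNOT tree of depth $\lceil\log_2K\rceil$ spreads the counting qubit into a GHZ state with one qubit per register, and the inverse tree gathers it again. For $d=2$ no reflection $R$ is needed, since $R\ket0=\ket0$. If $\A$ has gate depth $C_d(\A)$, the block then has gate depth $2C_d(\A)+O(1+\log K)$.

\subsubsection{Classical Complexity}

A score depends on the readout bits only through their sum. Algorithm~\ref{alg:modular} therefore counts the ones in each record and evaluates $O(1)$ elementary functions for each of its $O(\log^2(PD))$ blocks.

\subsubsection{Advantages of the HPQAE Framework}

HPQAE keeps the independent blocks of AWQAE and makes their query depth a free parameter. Its guarantees hold for every amplitude. The probes need no eigenstates, post-selection, controlled queries or signal-processing angles.

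\section{Results}

All results are analytical and assume noiseless operations. We use the fact that two unit vectors at distance $\delta$ give measurement distributions within total variation distance $\delta$.

\subsection{Amplitude Estimation Accuracy}

\begin{thm}\label{thm:modular}
There is a constant $C$ such that, for all $P\ge1$, $D\ge2$ and $\A$, Algorithm~\ref{alg:modular} returns $\tilde p\in[0,1]$ with $\E|\tilde p-p|^4\le(C/(PD))^4$. In particular, its RMSE is at most $C/(PD)$.
\end{thm}

\begin{proof}
Here $q=3/8+p/4$. Let $h_j=1/(8\lambda_j)$ and $I_j=[c_j-h_j,c_j+h_j]$. Then $q\in I_0=[3/8,5/8]$, and $I_{j+1}$ is the upper or lower two thirds of $I_j$. In particular $\tilde p\in[0,1]$.

Condition on the levels below $j$. They determine $c_j$ and are independent of level $j$. Suppose $q\in I_j$. If $|q-c_j|\le h_j/3$, then $q\in I_{j+1}$ for either decision. Otherwise $\tau=K_jg_j(q-c_j)$ satisfies $1/48<|\tau|\le1/8$.

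Apply Lemma~\ref{lem:signal} with $\eta=1/4$ and $\xi=\tau/K_j$. It gives $|z^{K_j}-e^{2i\tau}|\le8K_j\xi^2\le8\tau^2$. By Eq.~\eqref{eq:score},
\[
\operatorname{sign}(\tau)\,\E S(c_j)\ge\tfrac12\sin2|\tau|-4\tau^2\ge|\tau|/3\ge1/144 .
\]
The scores lie in $[-1,1]$. By Hoeffding's inequality, the wrong decision has probability at most $\exp(-\nu(J-j)/(2\cdot144^2))=e^{-2(J-j)}$.

If $q\in I_j\setminus I_{j+1}$, then $|c_J-q|\le2h_j=2h_J(3/2)^{J-j}$. If $q\in I_J$, then $|c_J-q|\le h_J$. Thus
\[
\E|c_J-q|^4\le h_J^4\Bigl[1+16\sum_{k\ge1}\Bigl(\frac{81}{16e^2}\Bigr)^k\Bigr]\le36h_J^4 .
\]
The claim follows from $\tilde p-p=4(c_J-q)$ and $\lambda_J>PD/(36\nu)$.
\end{proof}

\begin{thm}\label{thm:sharp}
For all sufficiently large $P$, all $D\ge2$ and all $\A$, Algorithm~\ref{alg:sharp} has RMSE at most $(1+O(P^{-1/20}))\,\pi/(2(D-1)P)$.
\end{thm}

\begin{proof}
Put $\xi=(D-1)(q-\hat q)$ and $\varphi=2\xi$. Then
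\[
\tilde p-p=\frac{\tilde\varphi-\varphi}{2(D-1)(1-2\eta)} .
\]
It suffices to prove $\E(\tilde\varphi-\varphi)^2\le(1+O(P^{-1/20}))\pi^2/P^2$.

\emph{Large $\varphi$.} Theorem~\ref{thm:modular} gives $\E\varphi^4=O((P')^{-4})=O(P^{-19/5})$. If $|\varphi|>\omega$, then $(\tilde\varphi-\varphi)^2\le4\varphi^2\le4\varphi^4/\omega^2$. This event contributes $O(P^{-41/20})$.

\emph{Small $\varphi$.} Condition on a value of $\hat q$ with $|\varphi|\le\omega$. This value comes from registers that are independent of the $K$ probes. Defer the measurement of the readout bits. In the notation of Lemma~\ref{lem:signal}, the state after the correction gates is
\[
\ket\Psi=\sum_n\sigma_n\ket n\otimes b^{\otimes n}\otimes\bar b^{\,\otimes(K-n)} .
\]
Compare it with $\ket{\Psi_0}=\sum_n\sigma_ne^{i(2n-K)\xi}\ket n\otimes r^{\otimes K}$. Their overlap is
\[
\braket{\Psi_0|\Psi}=\sum_n\sigma_n^2\,(e^{-i\xi}\kappa)^n\,(e^{i\xi}\bar\kappa)^{K-n},
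\]
which is within $K\xi^2/\eta$ of $1$ by Lemma~\ref{lem:signal}. Hence $\|\Psi-\Psi_0\|\le\sqrt{2K\xi^2/\eta}=O(P^{-7/20})$. The squared error is at most $4\omega^2$, so replacing $\Psi$ by $\Psi_0$ changes its mean by $O(P^{-42/20})$.

For $\Psi_0$, the outcome $\hat\varphi$ has probability $|\sum_n\sigma_ne^{in(\varphi-\hat\varphi)}|^2/(K+2)$. Summing over the $K+2$ outcomes gives
\[
\E\cos(\hat\varphi-\varphi)=\sum_{n=0}^{K-1}\sigma_n\sigma_{n+1}=\cos\frac\pi{K+2}.
\]
The last equality follows from $\sigma_{n-1}+\sigma_{n+1}=2\sigma_n\cos\frac\pi{K+2}$, with $\sigma_{-1}=\sigma_{K+1}=0$.

Since $|\varphi|\le\omega\le\pi/3$, the quantity $|\tilde\varphi-\varphi|$ is at most $2\omega$ and at most the circular distance from $\hat\varphi$ to $\varphi$. Therefore, for $\Psi_0$,
\[
\E(\tilde\varphi-\varphi)^2\le\Bigl(\frac\omega{\sin\omega}\Bigr)^2\E\bigl[2-2\cos(\hat\varphi-\varphi)\bigr]
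\le(1+O(\omega^2))\frac{\pi^2}{(K+2)^2}.
\]
Adding the three contributions and using $K=P(1-O(P^{-1/20}))$ completes the proof.
\end{proof}

\begin{thm}\label{thm:local}
For all $P\ge1$, $D\ge2$ and $\A$, Algorithm~\ref{alg:local} satisfies $|\tilde p-p|=O(\mathcal E(p))$ with probability at least $0.85$.
\end{thm}

\begin{proof}
If $D<16\cdot830$, use Theorem~\ref{thm:modular} and Markov's inequality. If instead $P\le32$, use Eq.~\eqref{eq:bhmt}. In the remaining case $M=\Theta(D)$ and $K=\Theta(P)$. Since $22\pi/415<1/6$, we have $\theta\in\mathcal I$ with probability at least $0.95$.

Fix $\hat\theta$. If $\sin\hat\theta\ge2/M$, then
\[
\frac1M\sum_{m=1}^M\sin^2m\hat\theta\ge\frac12-\frac1{2M\sin\hat\theta}\ge\frac14 .
\]
Hence at least a fraction $5/32$ of the values $m$ have $\sin^2m\hat\theta\ge1/9$, and at least $3/32$ are usable. If $\sin\hat\theta<2/M$, a fraction $3/16$ are usable. Some $m_k$ is therefore usable except with probability $(29/32)^{32}<0.05$.

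Suppose that $\theta\in\mathcal I$ and $m$ is usable, and let $t$ lie in the interior of $\mathcal I$. In case (i) of Eq.~\eqref{eq:usable}, $|\sin mt|\ge1/6$ and $\sin t\le\sin\theta+1/(3M)$. In case (ii), $t$ is within $(\pi+1/6)/M<\pi/(2m)$ of $0$ or $\pi$, so $|\sin mt|\ge(2m/\pi)\sin t$. In both cases $p_m$ is strictly monotone on $\mathcal I$, and
\[
\Bigl|\frac{p_1'(t)}{p_m'(t)}\Bigr|=\frac{\sin t}{m|\sin mt|}
\le\Lambda:=\frac{96\sin\theta}M+\frac{128\pi}{M^2}.
\]
For the chosen $m=m_k$, the minimizing property of $\tilde\theta$ gives
\[
|\tilde p-p|\le\Lambda|p_m(\tilde\theta)-p_m(\theta)|\le2\Lambda|x_k-p_m(\theta)| .
\]
The index $k$ depends only on $\hat\theta$ and $m_1,\dots,m_{32}$. Conditioned on these, Theorem~\ref{thm:modular} gives $|x_k-p_m(\theta)|=O(1/K)$ with probability at least $0.95$. Finally, $\Lambda/K=O(\mathcal E(p))$ because $\sin\theta=2\sqrt{p(1-p)}$.
\end{proof}

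\subsection{Optimality}

Take a target register with basis $\ket{k,y}$, where $0\le k\le L$ and $y$ is the flag. Let $U_k(t)$ rotate $\ket{0,0}$ towards $\ket{k,1}$ by the angle $t/2$, and fix the orthogonal complement of their span. The oracle $U_k(\theta)$ has success probability $\sin^2(\theta/2)$. By deferring measurements, we may assume that an algorithm is unitary until a final projective measurement.

\begin{lem}[Hidden Direction]\label{lem:hidden}
For a unit vector $\psi$ of the whole machine, let $\rho_k(\psi)$ be the probability of finding at least one target register in $\ket{k,1}$. Then $\sum_k\rho_k(\psi)\le P$. If $V$ applies $U_k(t)$, $U_k(-t)$ or $I$ to each target register under the control of the workspace, then
\[
\|(V-I)\psi\|\le\tfrac12\sqrt P\,|t|+2\sqrt{\rho_k(\psi)} .
\]
\end{lem}

\begin{proof}
A basis state contains at most $P$ labels $k$, which proves the first claim. Let $E$ project onto the states with no target register in $\ket{k,1}$. On the range of $E$, the operator $EVE$ is diagonal. Its entries are $\cos^j(t/2)$ with $0\le j\le P$, and each is at least $1-Pt^2/8$. Hence
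\[
\|(V-I)E\psi\|^2=2\|E\psi\|^2-2\operatorname{Re}\langle E\psi,VE\psi\rangle\le Pt^2/4 .
\]
The remaining component satisfies $\|(V-I)(I-E)\psi\|\le2\sqrt{\rho_k(\psi)}$.
\end{proof}

\begin{thm}\label{thm:lower}
We have $\eps^*(P,1)=\Theta(P^{-1/2})$. For all sufficiently large $P$ and all $D\ge2$,
\[
\eps^*(P,D)\ge\bigl(1-O(P^{-1/20})\bigr)\frac\pi{2(D-1)P}.
\]
Together with Theorem~\ref{thm:sharp}, this proves Eq.~\eqref{eq:main}.
\end{thm}

\begin{proof}
Take $L=10^4P^2$. The state before the first round does not depend on the oracle, so some $k$ has $\rho_k\le10^{-4}/P$ in that state. Fix this $k$, and consider $\A=U_k(\pi/2+t)$, for which $p=(1+\sin t)/2$.

Let $\psi(t)$ be the final state when the first round alone uses $U_k(\pi/2)$ in place of $\A$. Since $U_k(\pi/2+t)^{\pm1}=U_k(\pi/2)^{\pm1}U_k(\pm t)$, Lemma~\ref{lem:hidden} bounds the distance from $\psi(t)$ to the true final state by
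\begin{equation}\label{eq:first}
\tfrac12\sqrt P\,|t|+0.02/\sqrt P .
\end{equation}

\emph{One round.} Here $\psi(t)$ is the true final state for $t=0$. The output distributions for $t=0$ and $t=1/(2\sqrt P)$ are thus within $0.27$ in total variation, while the values of $p$ differ by $\Omega(P^{-1/2})$. This forces RMSE $\Omega(P^{-1/2})$ for one of them. Direct sampling gives the matching upper bound.

\emph{At least two rounds.} Put $N_0=(D-1)P$, $W=P^{1/10}/N_0$ and $B=N_0P^{-1/20}$. Clip $2\tilde p-1$ to $[-\sin W,\sin W]$, and let $\tilde t$ be the arcsine of the result. For $|t|\le W$,
\begin{equation}\label{eq:convert}
|\tilde p-p|\ge\tfrac12(\cos W)\,|\tilde t-t| .
\end{equation}
By rounding to an arbitrarily fine grid, we may assume that $\tilde t$ takes finitely many values $x\in[-W,W]$, with projectors $\Pi_x$. For all real $t$, let $\mu(t)=\sum_x(t-x)^2\|\Pi_x\psi(t)\|^2$.

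The eigenvalues of $U_k(t)$ are $1$ and $e^{\pm it/2}$, and at most $N_0$ queries depend on $t$. So $\psi(t)$ is a trigonometric polynomial with frequencies in $[-N_0/2,N_0/2]$. Fix a real Schwartz function $f_0$ with $\int f_0^2=1$ and Fourier support in $[-1/2,1/2]$, and put $f(t)=\sqrt Bf_0(Bt)$.

The Fourier transform of $F_x(t)=f(t+x)\Pi_x\psi(t+x)$ is smooth and supported in an interval of length $N_0+B$. Wirtinger's inequality states that $\int|G'|^2\ge(\pi/l)^2\int|G|^2$ if $G$ vanishes at both ends of an interval of length $l$. Applying it to this transform and using Plancherel's theorem gives
\[
\int t^2\|F_x(t)\|^2dt\ge\frac{\pi^2}{(N_0+B)^2}\int\|F_x(t)\|^2dt .
\]
Summing over $x$ yields $\int f^2\mu\ge\pi^2/(N_0+B)^2$.

For $|t|>W$ we have $\mu(t)\le4t^2$. Since $BW=P^{1/20}$ and $f_0$ decays faster than any power, this region contributes at most
\[
4B^{-2}\int_{|s|>BW}s^2f_0(s)^2\,ds=O(P^{-1/20})/N_0^2 .
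\]
Hence some $t\in[-W,W]$ has $\mu(t)\ge(1-O(P^{-1/20}))\pi^2/N_0^2$.

At this $t$, the bound \eqref{eq:first} is $O(P^{-2/5})$. The true mean-square error of $\tilde t$ therefore differs from $\mu(t)$ by at most $4W^2\cdot O(P^{-2/5})=O(P^{-1/5})/N_0^2$. Equation~\eqref{eq:convert} completes the proof.
\end{proof}

The last bound is a unitary-oracle version of the counting bound of Nayak and Wu \cite{nayakwu}, combined with the parallel search bound of Zalka \cite{zalka}. It shows that Theorem~\ref{thm:local} is tight.

\begin{thm}\label{thm:locallower}
There is a constant $c>0$ with the following property. For every $p\in[0,1]$ and every $(P,D)$-algorithm, there is an oracle with success probability within $\mathcal E(p)$ of $p$ on which the error is at least $c\,\mathcal E(p)$ with probability greater than $1/3$.
\end{thm}

\begin{proof}
By flipping the flag we may assume $p\le1/2$. Let $\A=U_0(\theta)$. Suppose that $\A'$ has success probability $p'$ and that the two final states are at distance less than $1/3$. Then, on one of the two oracles, the error is at least $|p-p'|/2$ with probability greater than $1/3$. We give one such $\A'$ for each term of $\mathcal E(p)$.

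First take $\A'=U_0(\theta+t)$ with $t=1/(2PD)$. Since $\|\A'-\A\|\le t/2$, the final states are within $1/4$. Moreover,
\[
p'-p=\sin(\theta+t/2)\sin(t/2)\ge\sqrt{p(1-p)}\,\sin t .
\]

Next take $\A'=\A\,U_k(t)$ with $k\ge1$ and $t=1/(2D\sqrt P)$. Then
\[
p'-p=(1-p)\sin^2(t/2)=\Omega(1/(PD^2)).
\]
A round with $\A$ factors as $F_+F_-$, where $F_+$ makes the forward queries and $F_-$ the inverse queries. The same round with $\A'$ is $F_+VF_-$, with $V$ as in Lemma~\ref{lem:hidden}.

Let $\psi_\ell$ be the state just after $F_-$ in round $\ell$ of the run with $\A$. These states do not depend on $k$, so some $k\ge1$ has $\sum_\ell\rho_k(\psi_\ell)\le PD/L$. Replacing the rounds one at a time bounds the final distance by
\[
\sum_{\ell=1}^D\|(V-I)\psi_\ell\|\le\tfrac14+2D\sqrt{PD/L},
\]
which is less than $1/3$ for large $L$. In both constructions $|p'-p|\le\mathcal E(p)$. Choose the one with the larger gap.
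\end{proof}

\subsection{Key Observations}

Table~\ref{tab:compare} compares the methods. With $N_q=PD$ queries, Eq.~\eqref{eq:main} is the sequential error $\pi/(2N_q)$ of Ref.~\cite{koizumi} multiplied by $D/(D-1)$. Asymptotically, compressing the whole computation into two rounds costs a factor of two, and compressing it into eleven rounds costs ten percent.

\begin{table}[h]
\centering
\caption{Resources for error $\eps$ in $p$. The first three rows are at constant confidence and the others refer to RMSE.}
\label{tab:compare}
\begin{tabular}{lccc}
\toprule
\textbf{Method}&\textbf{Query depth}&\textbf{Total queries}&\textbf{Registers per circuit}\\
\midrule
Standard QAE \cite{bhmt}&$\Theta(1/\eps)$&$\Theta(1/\eps)$&$1$\\
AWQAE \cite{awqae}&$\Theta(1/\eps)$&$\Theta(1/\eps)$ per shot&$1$\\
Bounded depth \cite{erle,agk}&$D$&$\Theta(1/(D\eps^2))$&$1$\\
Oshio et al.\ \cite{oshio}&$O(\log(1/\eps))$&$O(\eps^{-1}\log(1/\eps))$&$O(1/\eps)$\\
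HPQAE&$2$&$(\pi+o(1))/\eps$&$O(1/\eps)$\\
HPQAE&fixed $D\ge2$&$\frac D{D-1}(\frac\pi2+o(1))/\eps$&$O(1/(D\eps))$\\
\bottomrule
\end{tabular}
\end{table}

The saving in depth is paid for in width, which Theorem~\ref{thm:lower} shows to be necessary. The largest block still contains $\Theta(1/\eps)$ jointly coherent queries, in agreement with Ref.~\cite{agk}, and we claim no advantage under noise. The constants in Theorems~\ref{thm:modular} and~\ref{thm:local} are large and the convergence rate $P^{-1/20}$ is slow. We have not optimized either.

\subsection{Relevance to Grover's Algorithm and Quantum Counting}

Suppose that $N_1$ of $N$ items are marked. A uniform superposition followed by one Boolean query gives an oracle $\A$ with $p=N_1/N$. Without prior knowledge of $N_1$, Theorem~\ref{thm:local} estimates it to within
\[
O\Bigl(\frac{\sqrt{N_1(N-N_1)}}{PD}+\frac N{PD^2}\Bigr).
\]
For $P=1$ this is the counting bound of Ref.~\cite{bhmt}. For $N_1\in\{0,1\}$ it detects a marked item in $O(1+\sqrt{N/P})$ rounds, the optimal order for parallel search \cite{zalka}. For $D=2$ it distinguishes a marked fraction $1/2$ from $1/2+\eps$ with $O(1/\eps)$ queries, where classical sampling needs order $1/\eps^2$.

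\section{Conclusion}

We introduced HPQAE, a modular framework in which every measured register applies an exact, heralded phase gate to a control qubit. It reaches the Heisenberg limit in two rounds of queries, the fewest possible. For every $D\ge2$ it attains the asymptotically optimal worst-case error $\pi/(2(D-1)P)$, and with amplitude amplification it attains the optimal order of error at every amplitude. The exact constant as a function of $p$, and the best trade-off between width and depth under noise, remain open.

\end{document}
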